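\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\vt}{\vartheta}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tk}{\tilde k}
\newcommand{\tw}{\tilde\omega}
\renewcommand{\Re}{\operatorname{Re}}
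\renewcommand{\Im}{\operatorname{Im}}

\title{Dirac quasi-normal modes of Kerr-Newman-de Sitter black holes in the full subextremal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the quasi-normal modes of massive charged Dirac fields on every subextremal Kerr-Newman-de Sitter black hole, with no restriction on the rotation. In a conic neighborhood of the real axis, all but finitely many modes lie on distorted lattices, given by analytic symbols with exponentially small errors. The frequencies measured in a rotating frame are locally finite exactly when its angular velocity lies strictly between those of the two equatorial photon orbits. In that case the number of modes in a disc of radius $R$ has exact order $R^3$, and a Weyl law holds in small sectors. The proofs use the complex WKB method for the separated equations.
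\end{abstract}

\section{Introduction.}

\subsection{Background.}
A Kerr-Newman-de Sitter black hole is determined by its mass $M>0$, charge $Q\in\R$, rotation parameter $a\in\R$ and the cosmological constant $\Lambda>0$. Put $E=1+\Lambda a^2/3$, $\rho^2=r^2+a^2\cos^2\vt$ and
\[
\Delta_r=(r^2+a^2)\Big(1-\frac{\Lambda r^2}{3}\Big)-2Mr+Q^2,\qquad \Delta_\vt=1+(E-1)\cos^2\vt .
\]
Our only assumption is that the black hole is \emph{subextremal}: $\Delta_r$ has four simple real zeros $r_n<0\le r_c<r_-<r_+$. The exterior region $r_-<r<r_+$ carries the metric
\[
\frac{\Delta_r}{\rho^2}\Big[dt-\frac{a\sin^2\vt}{E}d\varphi\Big]^2-\frac{\rho^2}{\Delta_r}dr^2-\frac{\rho^2}{\Delta_\vt}d\vt^2-\frac{\Delta_\vt\sin^2\vt}{\rho^2}\Big[a\,dt-\frac{r^2+a^2}{E}d\varphi\Big]^2 .
\]
The Regge-Wheeler coordinate $x\in\R$ is defined by $dx/dr=(r^2+a^2)/\Delta_r$.

Consider a Dirac field of mass $\gm\in\R$ and charge $\gq\in\R$, and put
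\[
\ga=\frac{\sqrt{\Delta_r}}{r^2+a^2},\qquad K(r)=\lambda(r^2+a^2)-aEk-\gq Qr .
\]
On the angular mode $e^{ik\varphi}$, $k\in\Z+\frac12$, the Hamiltonian is $\cD_k=J^{-1}\cD_{0,k}$. It acts in $L^2(\R_x\times(0,\pi)_\vt;\C^2\otimes\C^2)$ and is given by
\begin{align*}
\cD_{0,k}-\lambda J&=\Big(\sigma_3D_x-\frac{K}{r^2+a^2}+\gm r\ga\,\sigma_2\Big)\otimes I_2+\ga\,\sigma_1\otimes A_k(\lambda),\\
A_k(\lambda)&=\Delta_\vt^{1/4}\sigma_1D_\vt\Delta_\vt^{1/4}-\frac{Ek-a\lambda\sin^2\vt}{\sin\vt\sqrt{\Delta_\vt}}\,\sigma_2-a\gm\cos\vt\,\sigma_3,\\
J&=I_4-\ga\,\frac{a\sin\vt}{\sqrt{\Delta_\vt}}\,\sigma_1\otimes\sigma_2 .
\end{align*}
Here $D=-i\partial$ and the $\sigma_j$ are the Pauli matrices. This is the operator of \cite{Ia} in the representation $\Gamma^0=\sigma_2\otimes I_2$, $\Gamma^1=\sigma_3\otimes I_2$, $\Gamma^2=\sigma_1\otimes\sigma_1$, $\Gamma^3=-\sigma_1\otimes\sigma_2$. It is self-adjoint for the scalar product $(\cdot,J\cdot)$, see \cite{BC,DN}.

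\subsection{Quasi-normal modes.}
A \emph{quasi-normal mode} (QNM) is a triple $(\lambda,k,\omega)$ such that $\omega$ is an eigenvalue of $A_k(\lambda)$ and the radial equation
\begin{equation}\label{rad}
\Big(\sigma_3D_x-\frac{K}{r^2+a^2}+\ga\,(\omega\sigma_1+\gm r\sigma_2)\Big)f=0
\end{equation}
has a non-zero solution which is outgoing at both horizons. The outgoing condition is stated in Section \ref{s-prel}. In Section \ref{s-res} we define multiplicities and show that every pole of the continued resolvent of $\cD_k$ is the frequency $\lambda$ of a QNM.

S\'a Barreto and Zworski \cite{SZ} located the QNMs of the wave equation on spherically symmetric black holes in strips. Dyatlov \cite{Dy11,Dy12} obtained complete expansions in strips for slowly rotating Kerr-de Sitter black holes. Iantchenko \cite{Ia} extended this to Dirac fields on Kerr-Newman-de Sitter black holes. His theorem requires $|a|<a_0$ for some small $a_0$, covers strips $\Im\lambda>-\nu_0$, and has errors $\cO(|\lambda|^{-\infty})$. It is our starting point.

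For faster rotation, Dyatlov \cite{Dy15} proved a Weyl law for the first band of scalar QNMs, for small $\Lambda$ and under a pinching condition. Petersen and Vasy \cite{PV1,PV2}, building on \cite{Va}, treated scalar waves on all subextremal Kerr-de Sitter spacetimes. They proved that the trapping is normally hyperbolic and that the QNMs are discrete in suitable rotating frames. These works do not locate individual modes. Leading-order quantization conditions for Kerr were derived formally in \cite{Y}.

Sectors and discs have been studied in spherical symmetry. Hitrik and Zworski \cite{HZ} described the scalar QNMs of Schwarzschild(-de Sitter) black holes in a sector by an analytic symbol, and deduced a Weyl law for $\Lambda>0$. Stucker \cite{St} completed the case $\Lambda=0$. J\'ez\'equel \cite{Je} proved the upper bound $\cO(R^3)$ in discs for Schwarzschild-de Sitter. We obtain results of this kind for Dirac fields at every subextremal rotation.

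\section{Main results.}

We first introduce the classical quantities. With $u=\cos\vt$, let
\begin{gather*}
K_0=\lambda(r^2+a^2)-aEk,\qquad U(r)=\frac{aEk+\omega\sqrt{\Delta_r}}{r^2+a^2},\\
H=Ek-a\lambda(1-u^2),\qquad \Xi=(1-u^2)\big(1+(E-1)u^2\big).
\end{gather*}
The conserved quantities of trapped light rays form the cone
\[
\cT=\Big\{(\lambda,k,\omega)\in\R^3;\ \omega>0,\ \lambda=\max_{[r_-,r_+]}U,\ |Ek-a\lambda|\le\omega\Big\}.
\]
We show in Section \ref{s-prel} that, on $\cT$, the maximum of $U$ is attained at a single non-degenerate point $r_0$, and that $\omega^2\Xi\ge H^2$ on an interval $[-u_0,u_0]\subset[-1,1]$. The radial and angular actions are
\[
I=\frac1{2\pi}\oint\frac{\sqrt{K_0^2-\omega^2\Delta_r}}{\Delta_r}\,dr,\qquad
L=|k|+\frac1\pi\int_{-u_0}^{u_0}\frac{\sqrt{\omega^2\Xi-H^2}}{\Xi}\,du .
\]
The first contour is a small positively oriented circle around $r_0$; on $\cT$ the root has the sign of $r-r_0$ for real $r$. Both actions extend holomorphically near $\cT$ and are homogeneous of degree one.

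The map $(L,k)$ is a bijection from $\cT$ onto $\{|k|\le L,\ L>0\}$. Let $F_0(L,k)$ be the corresponding value of $\lambda$. With $\beta=\partial_\lambda L/\partial_\omega L$ and everything evaluated at $r_0$, put
\begin{equation}\label{nu}
\nu_r=\Big(\frac{|\partial_x^2U|}{\omega\ga}\Big)^{1/2},\qquad \nu=\frac{\nu_r}{1+\ga\beta}>0,\qquad \Phi=\frac{r_0}{(r_0^2+a^2)(1+\ga\beta)} .
\end{equation}
These are functions of $k/L$.

An \emph{analytic symbol} is a series $G=\sum_{j\ge0} G_jh^j$ whose coefficients are holomorphic in a common domain and satisfy $|G_j|\le C^{j+1}j^j$. Its value is the sum over $j\le\delta/h$, with $\delta>0$ small. The \emph{mirror image} of $(\lambda,k,\omega)$ is $(-\bar\lambda,-k,-\bar\omega)$. Constants may depend on the parameters of the black hole and of the field.

\begin{theorem}\label{Th1}
For every subextremal black hole and all $\gm,\gq$ there are analytic symbols $G^\pm(\kappa,\tau;h)$, defined near $[-1,1]\times\{0\}\subset\C^2$, with the following properties. For each sufficiently small $\varepsilon>0$ there exist $l_0,\varepsilon',c>0$ such that:

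\smallskip\noindent
1) For each sign and all $l,k\in\Z+\frac12$, $n\in\N_0$ with
\[
l\ge l_0,\qquad |k|\le l,\qquad n+\tfrac12\le\varepsilon(l+\tfrac12),
\]
there is a QNM $(\lambda^\pm_{nlk},k,\omega^\pm_{nlk})$ of multiplicity one with $\pm\Re\omega^\pm_{nlk}>0$ and
\begin{equation}\label{lattice}
\lambda^\pm_{nlk}=h^{-1}G^\pm\big(hk,h(n+\tfrac12);h\big)+\cO(e^{-c/h}),\qquad h=(l+\tfrac12)^{-1}.
\end{equation}
Different labels give different QNMs, and $\lambda^\pm_{nlk}$ is a pole of the continued resolvent of $\cD_k$.

\smallskip\noindent
2) With finitely many exceptions, every QNM with
\begin{equation}\label{cone}
\Im\lambda\ge-\varepsilon'\big(|\lambda|+|k|+|\omega|\big)
\end{equation}
is one of the modes in 1), or the mirror image of such a mode for the charge $-\gq$.

\smallskip\noindent
3) The coefficients $G_0,G_1$ depend neither on $\gm$ nor on the sign. The function $G_0$ is the component $\lambda$ of the solution near $\cT$ of $I=\tau$, $L=1$, $k=\kappa$. For bounded $n$,
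\begin{equation}\label{strip}
\lambda^\pm_{nlk}=F_0(l+\tfrac12,k)+\gq Q\,\Phi-i(n+\tfrac12)\,\nu+\cO(l^{-1}),
\end{equation}
where $\Phi$ and $\nu$ are evaluated at $k/(l+\frac12)$.
\end{theorem}

The region (\ref{cone}) contains the sector $\Im\lambda\ge-\varepsilon'|\lambda|$. It also contains all but finitely many QNMs in any strip $\Im\lambda>-\nu_0$. In a strip $n$ is bounded, and Taylor expansion of (\ref{lattice}) in $\tau$ gives classical symbols of order one in $(l,k)$. Thus Theorem \ref{Th1} removes the smallness of $a$ from \cite{Ia}, replaces strips by sectors, and makes the error exponentially small.

For fast rotation $F_0$ can change sign, and the choice of frame matters. The frequency of a mode with respect to $\partial_t+\Omega\partial_\varphi$ is $\sigma=\lambda-\Omega k$. Let $\cN_\Omega(R)$ count the QNMs with $|\sigma|\le R$, with multiplicities. Let $\cN_\Omega(R,t)$ count those which also satisfy $-t\le\arg\sigma\le0$. The angular velocities of the two equatorial photon orbits are
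\[
\Omega_{\min}=-F_0(1,-1),\qquad \Omega_{\max}=F_0(1,1).
\]

\begin{theorem}\label{Th2}
Let the black hole be subextremal.

\smallskip\noindent
1) If $\Omega_{\min}<\Omega<\Omega_{\max}$, then $C^{-1}R^3\le\cN_\Omega(R)\le CR^3$ for large $R$. For small $t>0$,
\[
\cN_\Omega(R,t)=\frac{2R^3}{3}\int_{-1}^1\int_0^{\tau_t(\kappa)}\frac{d\tau\,d\kappa}{|G_0(\kappa,\tau)-\Omega\kappa|^3}+\cO(R^2),
\]
where $\tau_t(\kappa)$ is the small solution of $\arg(G_0(\kappa,\tau)-\Omega\kappa)=-t$.

\smallskip\noindent
2) For every other real $\Omega$ we have $\cN_\Omega(R)=\infty$ for large $R$.

\smallskip\noindent
3) The interval $(\Omega_{\min},\Omega_{\max})$ contains $aE/(r^2+a^2)$ for all $r\in[r_-,r_+]$. It contains $0$ if and only if $\max_{[r_-,r_+]}\Delta_r>a^2$.
\end{theorem}

\begin{remark}
The frames $\Omega=aE/(r^2+a^2)$ are those of \cite{PV2}. The condition $\max\Delta_r>a^2$ is the non-trapping condition (6.13) of \cite{Va}, see also \cite{Dy15,PV1}. For any $a\ne0$ it fails when $r_+-r_-$ is small enough. The frequencies $\lambda$ are then not locally finite, so the discreteness proved in \cite{Ia} for small $a$ does not extend to the whole range. In Section \ref{s-count} we show that the frequencies $\sigma$ can accumulate on entire horizontal lines.
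\end{remark}

\begin{remark}\label{R-slow}
Let $r_0$ and $z_0=\sqrt{\Delta_r(r_0)}/r_0^2$ take their values at $a=0$. For $a=0$ we have $F_0=z_0L$, $\nu=z_0(3M/r_0-4Q^2/r_0^2)^{1/2}$ and $\Phi=1/r_0$. This agrees with \cite{Ia} after adding the charge term $\gq Q/r_0$. For small $a$ we have $L=\omega+a\lambda k/\omega+\cO(a^2)$, whence the Zeeman splitting
\[
F_0=z_0L+ak\,(r_0^{-2}-z_0^2)+\cO(a^2L).
\]
For $Q=0$ the coefficient of $ak$ is $(2+9\Lambda M^2)/(27M^2)$, as in \cite{Dy12}.
\end{remark}

\begin{remark}\label{R-mass}
The mass does enter the third term, and it separates the two signs. For $a=0$ and bounded $n$,
\[
\lambda^\pm_{nlk}=\lambda^\pm_{nlk}\big|_{\gm=0}+\frac{z_0r_0^2\,\gm(\gm\mp z_0)}{2l+1}+\cO(l^{-2}).
\]
Such a fine structure has been observed numerically, see \cite{KZ}.
\end{remark}

\begin{remark}
The aperture $\varepsilon'$ is not explicit. In whole discs we determine the order of $\cN_\Omega(R)$, but we do not prove that $\cN_\Omega(R)/R^3$ converges.
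\end{remark}

The proof uses classical tools of the complex WKB method: progressive paths \cite{Fe}, counting zeros by a contour integral \cite{Du}, and Wronskian identities as in \cite{Vo}. Two observations make it work without smallness. First, $\sqrt{\Delta_r}$ is a concave function of $r^2$, which controls all real radial turning points. Second, when a turning point collides with a horizon or with the axis, monodromy alone determines the WKB branch of the relevant solution.

\medskip\noindent
{\bf Plan of the paper.} Section \ref{s-prel} treats the trapped set and the separated equations, and Section \ref{s-res} the resolvent. Section \ref{s-wkb} contains the WKB lemmas. The angular and radial quantization conditions are derived in Sections \ref{s-ang} and \ref{s-rad}. Theorem \ref{Th1} is proved in Section \ref{s-comb} and Theorem \ref{Th2} in Section \ref{s-count}.

\section{Preliminaries.}\label{s-prel}

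\subsection{The trapped set.}

\begin{lemma}\label{L-conc}
On $(r_-,r_+)$ we have $|a|\ga\le\frac12$, and $\sqrt{\Delta_r}$ has negative second derivative with respect to $r^2$. Moreover $E<2$.
\end{lemma}

\begin{proof}
The polynomial $2\Delta_r-r\Delta_r'=\frac23\Lambda r^4-2Mr+2(a^2+Q^2)$ is negative at $r_-$. Hence $a^2+Q^2<Mr_-$, so $\Delta_r<r^2$ for $r\ge r_-$ and $|a|\ga\le|a|r/(r^2+a^2)\le\frac12$. At the maximum point of $\Delta_r$ in $(r_-,r_+)$ we have $(2-E)r=M+\frac23\Lambda r^3$, so $E<2$.

Put $y_j=r/(r-r_j)$ for $j=n,c,-,+$. Then $p=y_c+y_->1$ and $q=y_n+y_+<1$. Logarithmic differentiation gives
\begin{align*}
\frac{16r^4}{\sqrt{\Delta_r}}\,\frac{d^2\sqrt{\Delta_r}}{d(r^2)^2}&=\Big(\sum y_j\Big)^2-2\sum y_j^2-2\sum y_j\\
&=-(y_c-y_-)^2-(y_n-y_+)^2+2(p-1)(q-1)-2<0.\qedhere
\end{align*}
\end{proof}

Since $K_0$ is affine in $r^2$, for real parameters with $\omega\neq0$ the function
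\begin{equation}\label{phi}
\phi=|\omega|\sqrt{\Delta_r}-|K_0|
\end{equation}
is strictly concave in $r^2$. If $K_0$ has a zero in $[r_-,r_+]$, then $\phi>0$ somewhere near it; at $r_\pm$ this is because $\sqrt{\Delta_r}$ has infinite slope. So if $\max\phi=0$, then $K_0$ has constant sign on $[r_-,r_+]$, and $\phi$ has a single non-degenerate interior maximum $r_0$. For $\omega>0$, the condition $\lambda=\max U$ means precisely that $\max\phi=0$ and $K_0>0$.

Put $j=Ek-a\lambda$, $B=2a\lambda j+(2-E)\omega^2$ and $B_1=\lambda^2+\Lambda\omega^2/3$. Then
\begin{align}
K_0^2-\omega^2\Delta_r&=B_1r^4-Br^2+2M\omega^2r+\text{const},\label{quart-r}\\
H^2-\omega^2\Xi&=a^2B_1u^4+Bu^2+j^2-\omega^2.\label{quart-u}
\end{align}
If $\omega>0$ and $\lambda=\max U$, the derivative of (\ref{quart-r}) vanishes at $r_0$. Therefore
\begin{equation}\label{Bpos}
B=2B_1r_0^2+M\omega^2/r_0>0 .
\end{equation}
Hence $\cT$ is contained in
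\[
\cT_\vt=\{(\lambda,k,\omega)\in\R^3;\ \omega>0,\ B>0,\ |j|\le\omega\}.
\]
This set also contains $(0,0,1)$, since $E<2$. On $\cT_\vt$,
\[
H^2-\omega^2\Xi=(u^2-u_0^2)\big(B+a^2B_1(u^2+u_0^2)\big),\qquad 0\le u_0\le1 .
\]
Here $u_0=0$ exactly when $|j|=\omega$, and $u_0=1$ exactly when $k=0$.

Let $Z$ be the branch of $\sqrt{H^2-\omega^2\Xi}$ near $[-1,1]$, cut along $[-u_0,u_0]$, which is negative for $u>u_0$. It is odd. For $k\ne0$ the residues of $Z/\Xi$ at $\pm1$ equal $|k|/2$. Collapsing a thin loop around $[-1,1]$ gives, for all $k$,
\begin{equation}\label{Lloop}
L=\frac1{2\pi i}\oint\frac Z\Xi\,du .
\end{equation}
This defines $L$ as a holomorphic function near $\cT_\vt$.

\begin{lemma}\label{L-coord}
On $\cT$ we have $\partial_\omega L>0$ and $|\ga(r_0)\beta|\le\frac12$. The map $(L,k)$ is a bijection of $\cT$ onto $\{|k|\le L,\ L>0\}$. The function $F_0$ is real analytic, $\partial_LF_0>0$, and $F_0(L,0)>0$.
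\end{lemma}

\begin{proof}
Differentiate (\ref{Lloop}), collapse the loop and put $u=u_0\sin s$. With the positive measure $dm=\pi^{-1}(B+a^2B_1(u^2+u_0^2))^{-1/2}ds$ on $|s|\le\pi/2$ we get
\[
\partial_\omega L=\int\omega\,dm,\qquad \partial_\lambda L=\int\frac{aH}{\Delta_\vt}\,dm .
\]
Since $|H|\le\omega\sqrt\Xi\le\omega\Delta_\vt$ on $[-u_0,u_0]$, we have $|\beta|\le|a|$. Lemma \ref{L-conc} gives $|\ga\beta|\le\frac12$.

Fix $k$ and regard $\lambda=\max U$ as a function of $\omega>0$. It is real analytic with $d\lambda/d\omega=\ga(r_0)$, so $\omega-|j|$ increases with slope at least $\frac12$. If $k\ne0$, then $\omega-|j|<0$ for small $\omega$. The points of $\cT$ with this $k$ therefore form a half-line, and $L=|k|$ at its end. If $k=0$, they form an open ray on which $\lambda$ and $L$ are positive multiples of $\omega$. In both cases $dL/d\omega=(1+\ga\beta)\partial_\omega L>0$, and $L\to\infty$ by homogeneity.
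\end{proof}

\subsection{The separated equations.}
Use the variable $s=\int_0^\vt\Delta_\vt^{-1/2}d\vt$ and multiply functions by $\Delta_\vt^{1/4}$. Then $A_k(\lambda)$ differs by a potential of norm $\cO(|k|+|\lambda|)$ from
\[
\sigma_1D_s-\frac{kb}{\sin bs}\,\sigma_2,\qquad b=\pi/s(\pi).
\]
This is $b$ times the Dirac operator of the round sphere, with simple eigenvalues $\pm b(|k|+\frac12+n)$, $n\in\N_0$. So $A_k(\lambda)$ has compact resolvent. For real $\lambda$ it is self-adjoint and has $\cO(T+|k|+|\lambda|)$ eigenvalues in $[-T,T]$. Since $\|A_k(\lambda)-A_k(\Re\lambda)\|\le|a\Im\lambda|$,
\begin{equation}\label{angres}
\|(A_k(\lambda)-\omega)^{-1}\|\le\big(|\Im\omega|-|a\Im\lambda|\big)^{-1}\quad\text{for }|\Im\omega|>|a\Im\lambda| .
\end{equation}

For $g=\Delta_\vt^{1/4}S$, the equation $A_k(\lambda)S=\omega S$ becomes
\begin{equation}\label{ang-u}
\frac{dg}{du}=\begin{pmatrix}H/\Xi&-i(\omega-a\gm u)/\sqrt\Xi\\-i(\omega+a\gm u)/\sqrt\Xi&-H/\Xi\end{pmatrix}g .
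\end{equation}
Up to a factor there is one solution $g^\pm$ which is square integrable at $u=\pm1$; we call it \emph{regular} there. It equals $(1\mp u)^{|k|/2}$ times $(\sqrt\Xi\,v_1,v_2)$ if $\pm k>0$, and times $(v_1,\sqrt\Xi\,v_2)$ if $\pm k<0$, with $v$ holomorphic at $\pm1$. We normalize the leading coefficient to $1$, so that $g^\pm$ is entire in $(\lambda,\omega)$. In particular
\begin{equation}\label{expo}
g_2^\pm=(1\mp u)^{e_\pm}\times(\text{holomorphic at }\pm1),\qquad e_++e_-=|k|+\tfrac12 .
\end{equation}
The eigenvalues are the zeros of $W_\vt=\det(g^+,g^-)$. A simple zero in $\omega$ is an algebraically simple eigenvalue, because the Green function then has a simple pole of rank one.

In the variable $r$, equation (\ref{rad}) is
\begin{equation}\label{rad-r}
\frac{df}{dr}=\begin{pmatrix}iK/\Delta_r&(-i\omega-\gm r)/\sqrt{\Delta_r}\\(i\omega-\gm r)/\sqrt{\Delta_r}&-iK/\Delta_r\end{pmatrix}f .
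\end{equation}
Put $\eta_\pm=-iK(r_\pm)/|\Delta_r'(r_\pm)|$ and $\delta_\pm=\frac12+2\eta_\pm$. A solution is \emph{outgoing} at $r_+$, respectively at $r_-$, if
\[
f=(r_+-r)^{\eta_+}(v_1,\sqrt{\Delta_r}\,v_2),\quad\text{respectively}\quad f=(r-r_-)^{\eta_-}(\sqrt{\Delta_r}\,v_1,v_2),
\]
with $v$ holomorphic at that point. The recursion for the Taylor coefficients of $v$ divides by $n\ge1$ and by $n+\delta_\pm$, $n\ge0$. The normalizations $v_1(r_+)=1/\Gamma(\delta_+)$ and $v_2(r_-)=1/\Gamma(\delta_-)$ therefore define outgoing solutions $f^\pm$ which are entire in $(\lambda,\omega)$.

The solution $f^\pm$ spans the outgoing solutions unless it vanishes identically. That happens exactly when $-\delta_\pm\in\N_0$ and the recursion is compatible at the critical step, and then all solutions are outgoing at $r_\pm$ (compare \cite{Dy11}). Thus, with $W_r=\det(f^+,f^-)$,
\[
(\lambda,k,\omega)\text{ is a QNM}\iff W_r=W_\vt=0 .
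\]

Equations (\ref{ang-u}) and (\ref{rad-r}) have two symmetries which preserve QNMs:
\begin{equation}\label{sym}
(\lambda,k,\omega;\gm)\mapsto(\lambda,k,-\omega;-\gm),\qquad(\lambda,k,\omega;\gq)\mapsto(-\bar\lambda,-k,-\bar\omega;-\gq).
\end{equation}
The first is $(f,g)\mapsto(\sigma_3f,\sigma_3g)$ and the second is $(f,g)\mapsto(\bar f,\sigma_1\bar g)$.

\begin{lemma}\label{L-flux}
No QNM has $\Im\lambda\ge0$. For real $\lambda$ and $\omega$ we have $|\Gamma(\delta_+)\Gamma(\delta_-)W_r|\ge1$.
\end{lemma}

\begin{proof}
Solutions of (\ref{rad}) satisfy
\[
\partial_x(\sigma_3f,f)=-2\Im\lambda\,|f|^2+2\ga\Im\omega\,(\sigma_1f,f).
\]
For a QNM with $\Im\lambda>0$, the right side is negative by (\ref{angres}) and Lemma \ref{L-conc}. This is impossible, since $f$ decays at both ends. If $\lambda$ is real, so is every angular eigenvalue. For real $\lambda,\omega$ the flux is constant, and $(\sigma_3f^\pm,f^\pm)=\pm|\Gamma(\delta_\pm)|^{-2}$. Now use
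\[
|W_r|^2=|(\sigma_3f^+,f^-)|^2-(\sigma_3f^+,f^+)(\sigma_3f^-,f^-).\qedhere
\]
\end{proof}

\section{Resolvent.}\label{s-res}

\begin{theorem}\label{Th-res}
Fix $k$ and a non-zero $\chi\in C_0^\infty(\R_x)$. The frequencies $\lambda$ of the QNMs with this $k$ form a discrete subset of $\C$. The operator $\chi(\cD_k-\lambda)^{-1}\chi$ continues meromorphically from $\Im\lambda>0$ to $\C$. Its poles have finite rank and are frequencies of QNMs. Conversely, if $(\lambda,k,\omega)$ is a QNM, $\omega$ is algebraically simple and $f^\pm\not\equiv0$, then $\lambda$ is a pole.
\end{theorem}

\begin{proof}
We adapt the contour integral of \cite{Dy11,Ia}. The outgoing Green operator $\cG(\lambda,\omega)$ of (\ref{rad}) has the kernel $iW_r^{-1}f^+(x)f^-(y)^T\sigma_1$ for $x>y$, and the same with $f^\pm$ interchanged for $x<y$. The difference of the two expressions is a fundamental matrix, which is entire in $(\lambda,\omega)$. So $\chi\cG\chi$ is an entire operator plus $W_r^{-1}$ times an entire operator of rank at most one.

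In Section \ref{s-rad} we prove, without using the present theorem, that for bounded $\lambda$ there are $T,\epsilon>0$ with
\begin{equation}\label{large}
W_r\ne0,\quad\|\chi\cG\chi\|\le C/|\omega|\qquad\text{for }|\Re\omega|\ge T,\ |\Im\omega|\le\epsilon|\Re\omega| .
\end{equation}
Let $\lambda$ be close to a given $\lambda_0$. Choose $T$ so large that $\epsilon T>|a\lambda|+1$, and such that the lines $\Re\omega=\pm T$ avoid the spectrum of $A=A_k(\lambda)$. Let $\Pi$ be the Riesz projector of $A$ for $|\Re\omega|<T$, and $\gamma$ the positively oriented boundary of the region in (\ref{large}). Define
\[
\mathcal R(\lambda)=\chi\,\cG(\lambda,A\Pi)\Pi\,\chi+\frac1{2\pi i}\int_\gamma\chi\cG(\lambda,\omega)\chi\otimes(\omega-A)^{-1}d\omega ,
\]
where the first term is a function of a finite matrix. The integral converges by (\ref{angres}) and (\ref{large}), and is holomorphic in $\lambda$. By Cauchy's theorem $\mathcal R$ does not depend on $T$ or $\epsilon$.

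The holomorphic function $\det W_r(\lambda,A|_{\operatorname{Ran}\Pi})$ vanishes exactly at the QNM frequencies near $\lambda_0$. The set of $\lambda_0$ near which it vanishes identically is open and closed. By Lemma \ref{L-flux} this set is empty. Hence the frequencies are discrete, and $\mathcal R$ is meromorphic on $\C$ with poles of finite rank among them.

Let $\Im\lambda>0$ and $\psi\in C_0^\infty(\R;\C^2)\otimes\operatorname{Ran}\Pi$. The integral vanishes on $\psi$, and $\cG(\lambda,A\Pi)\chi\psi$ decays exponentially. So $\mathcal R\psi=\chi(\cD_{0,k}-\lambda J)^{-1}\chi\psi$. Such $\psi$, with $T$ arbitrary, are dense by Keldysh's theorem: a bounded perturbation of a self-adjoint operator with resolvent in a Schatten class has a complete system of root vectors \cite[Ch.~V]{GK}. Thus $\chi(\cD_k-\lambda)^{-1}\chi=\mathcal R(\lambda)J$.

Finally, let $\omega(\lambda)$ be a simple eigenvalue with projector $\Pi_0$. Then $\mathcal R\Pi_0=\chi\cG(\lambda,\omega(\lambda))\chi\otimes\Pi_0$. This has a pole wherever $W_r=0$ and $f^\pm\not\equiv0$.
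\end{proof}

The \emph{multiplicity} of a QNM $(\lambda_0,k,\omega_0)$ is the order of vanishing at $\lambda_0$ of $\prod_iW_r(\lambda,\omega_i(\lambda))$. The product runs over the eigenvalues of $A_k(\lambda)$ which tend to $\omega_0$, repeated according to algebraic multiplicity.

\section{Semi-classical reformulation.}\label{s-wkb}

\subsection{WKB type of a solution.}
For small $h>0$ put $p=(\tl,\tk,\tw)=h(\lambda,k,\omega)$. In Sections \ref{s-wkb}--\ref{s-comb} the functions $K_0,H,\phi,I,L$ are evaluated at $p$. Both separated equations take the form
\begin{equation}\label{sys}
hf'=\begin{pmatrix}P/X&b_+/\sqrt X\\b_-/\sqrt X&-P/X\end{pmatrix}f,\qquad P=P_0+hP_1,
\end{equation}
in a complex variable $z$. The data are
\[
\begin{array}{c|ccccc}
&z&X&P&b_\pm&Z^2\\\hline
\text{radial}&r&\Delta_r&iK_0-ih\gq Qr&\mp i\tw-h\gm r&\tw^2\Delta_r-K_0^2\\
\text{angular}&u&\Xi&H&-i(\tw\mp ha\gm u)&H^2-\tw^2\Xi
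\end{array}
\]
where $Z^2=(P^2+Xb_+b_-)|_{h=0}$.

Fix a \emph{real} point $p_0$. All limits refer to $(p,h)\to(p_0,0)$, with $\tl,\tw$ complex and $\tk\in h(\Z+\frac12)$. The lemmas below apply along any sequence, on sets of $z$ which do not depend on the sequence. Their conclusions are therefore uniform for $(p,h)$ near $(p_0,0)$.

At $(p_0,0)$ the matrix in (\ref{sys}) has eigenvalues $\pm\mu$, where $\mu=Z/X$. Let $\ell_{\pm\mu}$ be its eigenlines. Arcs are piecewise $C^1$ and avoid the zeros of $XZ$ at $p_0$. An arc $z(t)$ is \emph{progressive} for a branch $\mu$ if $\Re(\mu\dot z)>0$. A non-zero solution $f$ is \emph{of type $\mu$} at a point if the line $\C f(z)$ converges to $\ell_\mu(z)$ uniformly near that point.

If $\tw\neq0$ at $p_0$, then $(1,0)$ lies in neither eigenline. In this case put
\[
\zeta=hXf_2'/f_2=b_-\sqrt X\,f_1/f_2-P .
\]
Then type $\mu$ means $\zeta\to Z$, and $\zeta$ solves the Riccati equation
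\begin{equation}\label{ric}
\zeta^2=P^2+Xb_+b_--hX(\zeta+P)'+h(\zeta+P)\Big(\frac{X'}2+\frac{Xb_-'}{b_-}\Big).
\end{equation}

\begin{lemma}\label{L-prop}
a) Suppose that $\C f$ stays away from $\ell_{-\mu}$ at the initial point of a progressive arc. Then $f$ is of type $\mu$ at all its other points.

b) If $f$ is of type $\mu$ at the initial point of an arc with $\Re(\mu\dot z)\ge0$, it is of type $\mu$ along the whole arc.
\end{lemma}

\begin{proof}
Let $w$ be the ratio of the components of $f$ along $\ell_{-\mu}$ and $\ell_\mu$. Then
\begin{equation}\label{weq}
h\dot w=-2\mu\dot z\,w+o(1)(1+|w|^2).
\end{equation}
For fixed $\delta>0$ this gives $h\,\partial_t\log|w|\le-c<0$ on $\delta\le|w|\le1/\delta$. So $w$ enters the disc $|w|\le\delta$ in time $\cO(h)$ and stays there. Nearby points are reached by nearby progressive arcs with uniform constants. This proves a).

For b), subtract $\epsilon(t_1-t)$ from $\int^{z(t)}\mu\,dz$, where $t_1$ is the final time. For small $\epsilon>0$ this defines a progressive arc with the same end, starting at a point where $f$ is of type $\mu$.
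\end{proof}

While $w$ is small, the same computation shows that the component $f_\mu$ along $\ell_\mu$ satisfies
\begin{equation}\label{growth}
h\,\partial_t\log|f_\mu|=\Re(\mu\dot z)+o(1).
\end{equation}

\begin{lemma}\label{L-sector}
Suppose that $\mu^2$ has order $d\in\{-1,1,2\}$ at $z_*$, and put $\alpha=1+d/2$. Let $s$ be a holomorphic coordinate in a disc around $z_*$ such that $\int_{z_*}^z\mu\,dz=-s^\alpha$. If $f$ is of type $\mu$ at a point $s_1$ with $|\arg s_1|<\pi/(2\alpha)$, then its continuation is of type $\mu$ at all small $s\neq0$ with $|\arg s|<3\pi/(2\alpha)$.
\end{lemma}

\begin{proof}
In the variable $\xi=s^\alpha$, an arc is progressive when $\Re\xi$ decreases. Start from $\xi_1=s_1^\alpha$, where $\Re\xi_1>0$. Any $\xi$ with $0<|\xi|<\Re\xi_1$ and $|\arg\xi|<3\pi/2$ is reached by a progressive broken line in $0<|\xi|\le|\xi_1|$. It passes above the origin if $\arg\xi\ge\pi/2$, and below it if $\arg\xi\le-\pi/2$.
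\end{proof}

\begin{lemma}\label{L-sing}
Let $z_*=r_\pm$ or $z_*=\pm1$, and let $f\not\equiv0$ be outgoing, respectively regular, at $z_*$.

a) Suppose $P_0(z_*)\ne0$ at $p_0$. Then $f$ is of type $\mu$ in a punctured disc around $z_*$. Here $\mu$ is the branch with residue $e=-iK_0(r_\pm)/|\Delta_r'(r_\pm)|$, respectively $e=|\tk|/2$.

b) Suppose $P_0(z_*)=0$ and $\tw\ne0$ at $p_0$. Let $\mu$ be the branch with $\int_{z_*}^z\mu\,dz>0$ on the real interval next to $z_*$ where $\mu^2>0$. Then $f$ is of type $\mu$ in a small disc slit along the opposite real interval.
\end{lemma}

\begin{proof}
a) The vector $y=(f_1,f_2/\sqrt X)$ solves a system with a simple pole at $z_*$. The leading matrix of $h(z-z_*)y'$ is holomorphic, with distinct eigenvalues $\pm(z-z_*)\mu$. Diagonalize it near $z_*$ and define $w$ as before.

We have $y=(z-z_*)^{(e+o(1))/h}v$ with $v$ holomorphic and $v(z_*)\ne0$. So $v(z_*)$ is an eigenvector of the residue matrix, and $w(z_*)=o(1)$. Since $e\notin(-\infty,0]$, there is $c$ with $\Re c>0$ and $\Re(ce)>0$. For $z$ close to $z_*$, equation (\ref{weq}) holds uniformly on the spiral $z_*+(z-z_*)e^{ct}$, $t\le0$, with $\Re(\mu\dot z)$ bounded below by a positive constant. Every disc $|w|\le\delta$ is therefore forward invariant in the limit. Hence $w\to0$ uniformly near $z_*$.

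b) Here $\mu^2$ has a simple pole. Let $z_1$ be a point of the first interval, close to $z_*$. Suppose that $\C f(z_1)\to\ell_{-\mu}$ along a subsequence. By Lemma \ref{L-prop}, $f$ is then of type $-\mu$ between $z_1$ and $z_*$. By Lemma \ref{L-sector} with $d=-1$, it is of type $-\mu$ at small $s$ with $\arg s=\pi$ and with $\arg s=-\pi$.

These two points lie over the same $z$, and $Z$ takes opposite non-zero values at them. But $\zeta$ is single valued, because $f_2$ is a power of $z-z_*$ times a holomorphic function. This contradiction shows that $\C f(z_1)$ stays away from $\ell_{-\mu}$ for every such $z_1$. So $f$ is of type $\mu$ on the interval. The level curves of $\Re\int\mu\,dz$ issuing from it are parabolas in $s$, and they cover a small slit disc. Lemma \ref{L-prop}b) completes the proof.
\end{proof}

\subsection{Exponentially accurate expansions.}
In this subsection $\tw\neq0$ at $p_0$, and $Z$ is evaluated at $p$.

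\begin{lemma}\label{L-acc}
Near a compact set on which $XZ\ne0$ at $p_0$ and $Z$ is single valued, there are uniformly bounded functions $\zeta^{(N)}$, $N\ge1$, holomorphic in $z$, in $p$ near $p_0$ and in $|h|<\delta/N$. For $j\le N$, the coefficient of $h^j$ in $\zeta^{(N)}$ is that of the formal solution $Z+\cO(h)$ of (\ref{ric}), and
\begin{equation}\label{first}
\frac{\zeta^{(N)}}X=\frac ZX+h\,\frac{P_0P_1}{XZ}+\frac h2\Big(\log\frac{Z-P_0}Z\Big)'+\cO(h^2).
\end{equation}
If $f$ is of type $\mu$ on the compact set and $N=\lfloor\delta/(3h)\rfloor$, then $\zeta=\zeta^{(N)}+\cO(e^{-c/h})$ there.
\end{lemma}

\begin{proof}
Let $\Psi(\zeta)$ be the right side of (\ref{ric}). Then $\Psi(\zeta)-Z^2$ is affine in $(\zeta,\zeta')$ with coefficients $\cO(h)$. Put $\zeta^{(0)}=Z$ and $\zeta^{(j+1)}=\sqrt{\Psi(\zeta^{(j)})}$. Perform $N$ steps, shrinking the $z$-domain by a small multiple of $1/N$ at each step. Cauchy's inequality gives
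\[
\sup|\zeta^{(j+1)}-\zeta^{(j)}|\le CN|h|\,\sup|\zeta^{(j)}-\zeta^{(j-1)}| ,
\]
and $CN|h|\le\frac12$ if $\delta$ is small. Hence the iterates are defined, they stay within $\cO(h)$ of $Z$, and each step fixes one more Taylor coefficient. Also $\zeta^{(N)}$ solves (\ref{ric}) up to $\cO(2^{-N})$. The coefficient of $h$ satisfies
\[
2Z\zeta_1=2P_0P_1-X(Z+P_0)'+(Z+P_0)X'/2 .
\]
Since $(Z+P_0)(Z-P_0)$ is a non-zero constant times $X$, this gives (\ref{first}).

If $f$ is of type $\mu$, the difference $v=\zeta-\zeta^{(N)}$ satisfies $hv'=-(2\mu+o(1))v+\cO(2^{-N})$. Integrate along a short progressive segment of fixed length ending at $z$.
\end{proof}

From now on $N=\lfloor\delta/(3h)\rfloor$ whenever an exact solution is compared with $\zeta^{(N)}$.

Let $f^+,f^-$ be any two solutions of (\ref{sys}) in a simply connected domain containing $z_1,z_2$. Let $\psi$ be the solution with $\psi(z_1)=(1,0)$. Expanding $f^\pm$ in the basis normalized at $z_1$ gives
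\begin{equation}\label{det}
f_2^+(z_2)f_2^-(z_1)-f_2^+(z_1)f_2^-(z_2)=\psi_2(z_2)\det(f^+,f^-).
\end{equation}
The next lemma shows when the extra factor is non-zero.

\begin{lemma}\label{L-double}
Let $z_*$ be a double zero of $Z^2$ at $p_0$ with $X(z_*)\ne0$, and write $\int_{z_*}^z\mu\,dz=-s^2$. Let $z_1,z_2$ be the points $s=\mp i\epsilon$, with $\epsilon>0$ small. On a small circle around $z_*$,
\begin{equation}\label{circle}
\frac1{2\pi i}\oint\frac{\zeta^{(N)}}X\,dz=I_h-\frac h2+\cO(h^2),\qquad I_h=\frac1{2\pi i}\oint\Big(\frac ZX+h\frac{P_0P_1}{XZ}\Big)dz .
\end{equation}
If $(p,h)$ is close to $(p_0,0)$ and $\Re I_h\ge0$, then $\psi_2(z_2)\ne0$.
\end{lemma}

\begin{proof}
On the circle, $Z$ has winding number $1$ and $\pm Z-P_0$ has winding number $0$. So (\ref{first}) gives (\ref{circle}), and it gives the same formula with $-I_h$ for the branch $-Z$.

Suppose that $\psi_2(z_2)=0$ along a sequence. The segments from $z_1$ and $z_2$ towards $z_*$ are progressive for $-\mu$, and at their initial points $\psi$ is a multiple of $(1,0)$. So $\psi$ is of type $-\mu$ on both. Two applications of Lemma \ref{L-sector} show that $\psi$ is of type $-\mu$ in a punctured disc. By Lemma \ref{L-acc} and the argument principle, $\psi_2$ has $-I_h/h-\frac12+\cO(h)$ zeros inside a small circle. This number is non-negative, so $\Re I_h<0$ for small $h$.
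\end{proof}

\section{Angular quantization condition.}\label{s-ang}

For $p$ near $\cT_\vt$ and a thin loop around $[-1,1]$, put
\[
\cL^{(N)}=\frac1{2\pi i}\oint\frac{\zeta^{(N)}}\Xi\,du .
\]
On this loop $Z$ has winding number $1$. The substitution $u\mapsto-u$ takes $Z-H$ to $-(Z+H)$, and $(Z-H)(Z+H)=-\tw^2\Xi$ has winding number $2$. So $Z-H$ has winding number $1$. By (\ref{Lloop}) and (\ref{first}),
\begin{equation}\label{Lsymb}
\cL^{(N)}=L+\cO(h^2).
\end{equation}

\begin{proposition}[Angular]\label{P-ang}
Let $p_0$ be real and $(p,h)$ close to $(p_0,0)$.

1) If $H^2-\tw^2\Xi>0$ on $[-1,1]$ at $p_0$, then $W_\vt\ne0$.

2) If $p_0\in\cT_\vt$, there is a function $\cS_\vt=\cL^{(N)}+\cO(e^{-c/h})$, holomorphic in $(\tl,\tw)$, such that
\[
W_\vt=0\iff\cS_\vt=h(l+\tfrac12)\ \text{ for some }l\in|k|+\N_0 .
\]
Near such a point, $W_\vt$ is a non-vanishing holomorphic multiple of $\cS_\vt-h(l+\frac12)$.
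\end{proposition}

\begin{proof}
1) Here $\tk\ne0$ at $p_0$, and $\mu$ is real and non-zero on $(-1,1)$. By Lemmas \ref{L-sing}a) and \ref{L-prop}, $g^+$ is of type $-|\mu|$ and $g^-$ is of type $|\mu|$ on this interval. So they are independent.

2) Let $\mu=Z/\Xi$ with the branch of (\ref{Lloop}), and let $z_1=-i\epsilon$, $z_2=i\epsilon$ with $\epsilon>0$ small. We claim that $g^+$ is of type $\mu$ on an arc $\gamma^+$ from $z_1$ to $z_2$ which passes to the right of $1$ and stays close to $[0,1]$. There are three cases, according to the value of $u_0$ at $p_0$.

\emph{Case $u_0=0$.} By Lemma \ref{L-sing}a), $g^+$ is of type $\mu$ in a punctured disc around $1$. Since $\mu<0$ on $(0,1)$, Lemma \ref{L-prop} extends this to a neighborhood of $(0,1)$. Lemma \ref{L-sector} with $d=2$ extends it to a sector at $0$ of half-opening $3\pi/4$. The union of these sets contains the required arc.

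\emph{Case $0<u_0<1$.} In the same way, now with $d=1$, the solution $g^+$ is of type $\mu$ around $1$, near $(u_0,1)$, and in a disc around $u_0$ slit to the left. On each side of $(-u_0,u_0)$ the function $\mu$ is imaginary and non-zero. So the level curves of $\Re\int\mu\,du$ through $\pm i\epsilon$ run alongside this interval into the slit disc. Lemma \ref{L-prop}b) applies on them.

\emph{Case $u_0=1$.} By Lemma \ref{L-sing}b), $g^+$ is of type $\mu$ in a disc around $1$ slit to the left. The level curves through $\pm i\epsilon$ complete the arc as in the previous case.

The form $\mu\,du$ is invariant under $u\mapsto-u$. Hence the same argument shows that $g^-$ is of type $\mu$ on $\gamma^-=-\gamma^+$. We may take $\gamma^+\cup\gamma^-$ to be a simple loop around $[-1,1]$. Let $\zeta^\pm$ be the Riccati functions of $g^\pm$, and put
\[
\cS_\vt=\frac1{2\pi i}\int_{\gamma^+}\frac{\zeta^+}\Xi\,du+\frac1{2\pi i}\int_{\gamma^-}\frac{\zeta^-}\Xi\,du .
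\]
Lemma \ref{L-acc} gives $\cS_\vt=\cL^{(N)}+\cO(e^{-c/h})$.

Suppose $W_\vt=0$. By (\ref{expo}), $g_2^+=(1-u)^{e_+}(1+u)^{e_-}v$ with $v$ holomorphic on and inside the loop. Then $\cS_\vt/h-|k|-\frac12$ is the number of zeros of $v$ inside the loop. This proves necessity.

For the converse, apply (\ref{det}) in a neighborhood of $[-1,1]$ cut along $\{u\in\R;\ |u|\ge1\}$. By (\ref{expo}),
\begin{equation}\label{factor}
\psi_2(z_2)\,W_\vt=g_2^+(z_1)\,g_2^-(z_2)\Big(e^{2\pi i(\cS_\vt/h-|k|-1/2)}-1\Big).
\end{equation}
The two values of $g_2^\pm$ on the right are non-zero. It remains to show that $\psi_2(z_2)\ne0$ when $\cS_\vt=h(l+\frac12)$ with $l\ge|k|$.

If $u_0>0$, the segment from $z_1$ to $z_2$ is progressive for one branch of $\sqrt{\mu^2}$. By Lemma \ref{L-prop}, $\psi$ is of that type at $z_2$, so $\psi_2(z_2)\ne0$. If $u_0=0$, use Lemma \ref{L-double}. The residues at $\pm1$ and (\ref{Lsymb}) give
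\[
I_h=L-|\tk|=h(l-|k|+\tfrac12)+\cO(h^2),
\]
which has positive real part.
\end{proof}

\section{Radial quantization condition.}\label{s-rad}

\subsection{Resonance free regions.}

\begin{proposition}\label{P-free}
Let $p_0$ be real with $\max_{[r_-,r_+]}\phi\ne0$. Then $W_r\ne0$ for $(p,h)$ close to $(p_0,0)$.
\end{proposition}

\begin{proof}
Suppose that, along a sequence, $f\not\equiv0$ is outgoing at both horizons.

Let $\max\phi<0$. Then $K_0$ has constant sign, and $\mu$ is imaginary and non-zero on $(r_-,r_+)$. By Lemma \ref{L-sing}a), $f$ has the type asymptotic to $\pm iK_0/\Delta_r$ near $r_\pm$. These are opposite branches, which contradicts Lemma \ref{L-prop}b).

Let $\max\phi>0$. Then $\tw\ne0$ at $p_0$. By concavity $\{\phi>0\}$ is an interval $(r_1,r_2)$, and $\mu^2>0$ on it. We claim that $f$ is of type $|\mu|$ there. By Lemma \ref{L-prop} it suffices to show this just to the right of $r_1$.

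If $K_0(r_-)=0$, then $r_1=r_-$ and the claim is Lemma \ref{L-sing}b). Otherwise $r_1>r_-$, and by concavity $r_1$ is a simple zero of $Z^2$. Lemmas \ref{L-sing}a) and \ref{L-prop}b) show that $f$ is of type $\mu$, for some branch, near $(r_-,r_1)$. On one side of this interval $\Re\int_{r_1}^r\mu\,dr<0$. Apply Lemma \ref{L-sector} with $d=1$ to the sector of opening $2\pi/3$ lying on that side. The real points just to the right of $r_1$ have $|\arg s|=2\pi/3<\pi$, and $\int_{r_1}^r\mu\,dr=-s^{3/2}>0$ at them. This proves the claim.

The same argument starting from $r_+$ shows that $f$ is of type $-|\mu|$ on $(r_1,r_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of (\ref{large})]
Take $h=1/|\Re\omega|$. For large $T$ and small $\epsilon$, the point $p$ is close to $(0,0,\pm1)$, where $\phi>0$ on $(r_-,r_+)$. So $W_r\ne0$, and the proof above shows that $f^\pm$ is of type $\mp|\mu|$ on $(r_-,r_+)$. On an interval containing the support of $\chi$ we therefore have $|W_r|\ge c|f^+(y)||f^-(y)|$. By (\ref{growth}), the kernel of $\cG$ is $\cO(e^{-c|x-y|/h})$ there. Schur's test gives $\|\chi\cG\chi\|=\cO(h)$.
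\end{proof}

\subsection{The trapped case.}
For $p$ near $\cT$, take $Z=i\sqrt{K_0^2-\tw^2\Delta_r}$ with the root used to define $I$. By (\ref{circle}),
\begin{equation}\label{Isymb}
\cI^{(N)}:=\frac h2+\frac1{2\pi i}\oint\frac{\zeta^{(N)}}{\Delta_r}\,dr=I+hI_1+\cO(h^2),\qquad I_1=\frac{\gq Q}{2\pi i}\oint\frac{rK_0}{\Delta_rZ}\,dr .
\end{equation}
On $\cT$ we have $I=0$ and
\[
\frac{K_0^2-\tw^2\Delta_r}{(r^2+a^2)^2}=(\tw\ga\nu_r)^2(x-x_0)^2+\cO((x-x_0)^3),
\]
where $\ga=\ga(r_0)$ and $x_0=x(r_0)$. Taking residues at $x_0$ gives, on $\cT$,
\begin{equation}\label{dI}
dI=\frac i{\nu_r}\Big(d\tl-\frac{aE}{r_0^2+a^2}\,d\tk-\ga\,d\tw\Big),\qquad I_1=-\frac i{\nu_r}\,\frac{\gq Qr_0}{r_0^2+a^2}.
\end{equation}

\begin{proposition}[Radial]\label{P-rad}
Let $p_0\in\cT$ and let $(p,h)$ be close to $(p_0,0)$. Then $f^\pm\not\equiv0$. There is a function $\cS_r=\cI^{(N)}+\cO(e^{-c/h})$, holomorphic in $(\tl,\tw)$, such that
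\[
W_r=0\iff\cS_r=h(n+\tfrac12)\ \text{ for some }n\in\N_0 .
\]
Near such a point, $W_r$ is a non-vanishing holomorphic multiple of $\cS_r-h(n+\frac12)$.
\end{proposition}

\begin{proof}
Since $K_0(r_\pm)>0$ at $p_0$, the numbers $\delta_\pm$ are not real, and $f^\pm\not\equiv0$. At $p_0$, the function $\mu$ is $i(r-r_0)$ times a function which is positive on $(r_-,r_+)$. By Lemmas \ref{L-sing}a) and \ref{L-prop}b), $f^+$ is of type $\mu$ near $(r_0,r_+)$ and $f^-$ is of type $\mu$ near $(r_-,r_0)$.

We have $\Re\int_{r_0}^r\mu\,dr<0$ just above the first interval and just below the second. Write $\int_{r_0}^r\mu\,dr=-s^2$, with the sign of $s$ chosen so that these two regions lie in $\Re s>0$ and $\Re s<0$ respectively. By Lemma \ref{L-sector}, $f^\pm$ is of type $\mu$ on the half-circle $\gamma^\pm=\{|s|=\epsilon,\ \pm\Re s\ge0\}$, for small $\epsilon$. Put
\[
\cS_r=\frac h2+\frac1{2\pi i}\int_{\gamma^+}\frac{\zeta^+}{\Delta_r}\,dr+\frac1{2\pi i}\int_{\gamma^-}\frac{\zeta^-}{\Delta_r}\,dr .
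\]
Lemma \ref{L-acc} gives the expansion of $\cS_r$. If $W_r=0$, then $\cS_r/h-\frac12$ counts the zeros of $f_2^+$ inside the circle, so it lies in $\N_0$. For the converse, (\ref{det}) with $z_1,z_2$ at $s=\mp i\epsilon$ gives
\[
\psi_2(z_2)\,W_r=f_2^+(z_1)f_2^-(z_2)\Big(e^{2\pi i(\cS_r/h-1/2)}-1\Big).
\]
When $\cS_r=h(n+\frac12)$ we have $I_h=h(n+\frac12)+\cO(h^2)$. So $\psi_2(z_2)\ne0$ by Lemma \ref{L-double}.
\end{proof}

\section{Combination of the quantization conditions.}\label{s-comb}

\begin{lemma}\label{L-limit}
Consider a sequence of QNMs with $h=(|\lambda|+|k|+|\omega|)^{-1}\to0$, $h\Im\lambda\to0$ and $p\to p_0$. Then $p_0$ lies in $\cT$, up to the symmetries (\ref{sym}).
\end{lemma}

\begin{proof}
By (\ref{angres}), $p_0$ is real, and it is non-zero. By Proposition \ref{P-free}, $\max\phi=0$ at $p_0$.

Suppose $\tw=0$ at $p_0$. Then $K_0(r_1)=0$ for some $r_1\in[r_-,r_+]$, and so $aH=\tl(r_1^2+a^2u^2)$. If $\tl\ne0$, this shows that $H$ has no real zeros. If $\tl=0$, then $H=E\tk\ne0$. Both alternatives contradict Proposition \ref{P-ang}, part 1).

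Hence $\tw\ne0$. By (\ref{sym}) we may assume $\tw>0$ and $K_0>0$, so that $\tl=\max U$. If $|E\tk-a\tl|>\tw$, then (\ref{quart-u}) and (\ref{Bpos}) give $H^2-\tw^2\Xi>0$ on $[-1,1]$, which is again impossible. So $p_0\in\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We construct $G^+$. By (\ref{sym}), the modes with $\Re\omega<0$ are obtained by replacing $\gm$ with $-\gm$, and this defines $G^-$.

\emph{The symbol.} The set $\cT_1=\cT\cap\{L=1\}$ is compact and is parametrized by $\tk\in[-1,1]$. By (\ref{dI}) and Lemma \ref{L-coord}, on $\cT_1$
\begin{equation}\label{jac}
\det\frac{\partial(I,L)}{\partial(\tl,\tw)}=\frac i{\nu_r}(1+\ga\beta)\,\partial_{\tw}L\ne0 .
\end{equation}
Cover $\cT_1$ by finitely many small neighborhoods in which Propositions \ref{P-ang} and \ref{P-rad} hold. In each of them apply the implicit function theorem to
\[
\cI^{(N)}=\tau,\qquad\cL^{(N)}=1,\qquad\tk=\kappa .
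\]
For large $N$, the solution $\tl=G^{(N)}(\kappa,\tau;h)$ is holomorphic and uniformly bounded for $\tau$ small and $|h|<\delta/N$. Its Taylor coefficients $G_j$, $j\le N$, depend only on the formal solutions of (\ref{ric}). So they are independent of $N$, and they agree on overlaps by deformation of the contours. Cauchy's inequality with $N=j$ gives $|G_j|\le C^{j+1}j^j$. For $N=\lfloor\delta/(3h)\rfloor$ it also gives
\[
G^{(N)}=\sum_{j\le N}G_jh^j+\cO(e^{-c/h}).
\]

\emph{Part 1).} Let $h=(l+\frac12)^{-1}$, $\kappa=hk$ and $\tau=h(n+\frac12)\le\varepsilon$. The map $(\cS_r,\cS_\vt)$ is exponentially close to $(\cI^{(N)},\cL^{(N)})$, and so are its derivatives in $(\tl,\tw)$. By (\ref{jac}), the equations $\cS_r=\tau$, $\cS_\vt=1$ have a unique solution in the chosen neighborhood. It satisfies $\tl=G^{(N)}+\cO(e^{-c/h})$. By Propositions \ref{P-ang} and \ref{P-rad} it is a QNM.

Since $\partial_{\tw}\cS_\vt\ne0$, the eigenvalue $\omega$ is algebraically simple. By (\ref{jac}) the multiplicity of the QNM is one. By Theorem \ref{Th-res} its frequency is a pole. Finally, (\ref{Lsymb}), (\ref{Isymb}) and homogeneity give
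\begin{equation}\label{labels}
l+\tfrac12=h^{-1}L+\cO(h),\qquad n+\tfrac12=h^{-1}I+I_1+\cO(h).
\end{equation}
The leading terms on the right depend only on $(\lambda,k,\omega)$, not on the scaling. So the QNM determines its labels.

\emph{Part 2).} By Theorem \ref{Th-res}, only finitely many QNMs have $|\lambda|+|k|+|\omega|$ below a given bound. Consider a QNM satisfying (\ref{cone}), with $|\lambda|+|k|+|\omega|$ large and $\varepsilon'$ small. By Lemmas \ref{L-flux} and \ref{L-limit}, after applying (\ref{sym}) its direction is as close to $\cT$ as we wish.

Propositions \ref{P-ang} and \ref{P-rad} provide $l\ge|k|$ and $n\ge0$ satisfying (\ref{labels}), and these do not depend on the scaling. Since $I=0$ on $\cT$, we get $l\ge l_0$ and $n+\frac12\le\varepsilon(l+\frac12)$. With $h=(l+\frac12)^{-1}$, the point $p$ is close to $\cT_1$ and solves the equations of part 1). By uniqueness it is the mode constructed there.

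\emph{Part 3).} The mass does not occur in $I$, $I_1$ or $L$, and hence not in $G_0$ or $G_1$. Linearize $I+hI_1=\tau$, $L=1$ at $\cT_1$ using (\ref{dI}). This gives
\[
G_0(\kappa,0)=F_0(1,\kappa),\qquad\partial_\tau G_0(\kappa,0)=-i\nu,\qquad G_1(\kappa,0)=\gq Q\,\Phi ,
\]
and (\ref{strip}) follows. Also $\Im G_0\le-c\tau$ for real $\kappa$ and small $\tau\ge0$. This is why $n$ is bounded in any strip.
\end{proof}

To verify Remark \ref{R-mass}, let $a=0$. Then $\tw=1$ exactly for the sign $+$. The terms of order $h^2$ on the right of (\ref{ric}) which contain the mass are $\gm^2r^2\Delta_r+i\gm\Delta_r(Z+iK_0)$. They contribute
\[
\frac{h^2}{2\pi i}\oint\frac{\gm^2r^2-\gm K_0}{2Z}\,dr\quad\text{to }\cI^{(N)},\qquad\text{while}\qquad\partial_{\tl}I=-\frac1{2\pi i}\oint\frac{r^2K_0}{\Delta_rZ}\,dr .
\]
On $\cT_1$ both integrals are residues at $r_0$, where $K_0=\sqrt{\Delta_r}=z_0r_0^2$. So the mass contributes $\frac12z_0r_0^2\gm(\gm-z_0)$ to $G_2^+(\kappa,0)$, as stated.

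\section{Counting of the quasi-normal modes.}\label{s-count}

In this section we prove Theorem \ref{Th2}.

\subsection{The admissible frames.}
By Lemma \ref{L-coord}, $F_0(L,0)>0$ and $F_0(L,k)\ge F_0(|k|,k)$ for $k\neq0$. Hence
\begin{equation}\label{pos}
F_0(1,\kappa)-\Omega\kappa>0\ \text{ on }[-1,1]\iff\Omega_{\min}<\Omega<\Omega_{\max}.
\end{equation}
Since $\max U>aEk/(r^2+a^2)$ for all $r\in[r_-,r_+]$, the values $\Omega=aE/(r^2+a^2)$ satisfy (\ref{pos}). The two edges of $\cT$ are $j=\pm\omega$. Since $K_0=\lambda r^2-aj$, on them
\[
\lambda=\omega\max_{[r_-,r_+]}\frac{\sqrt{\Delta_r}\pm a}{r^2}.
\]
Both values are positive exactly when $\max\Delta_r>a^2$. This proves part 3).

If (\ref{pos}) fails, then $F_0(1,\kappa_0)=\Omega\kappa_0$ for some $\kappa_0\in[-1,1]\setminus\{0\}$. Fix $n$ and let $l\to\infty$, with $|k|\le l$ and $k-\kappa_0(l+\frac12)$ bounded. By (\ref{strip}),
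\[
\lambda^\pm_{nlk}-\Omega k=\big(\partial_kF_0(1,\kappa_0)-\Omega\big)\big(k-\kappa_0(l+\tfrac12)\big)+\gq Q\,\Phi(\kappa_0)-i(n+\tfrac12)\nu(\kappa_0)+o(1).
\]
This is bounded, which proves part 2). By Euler's identity the first factor equals $-\partial_LF_0/\kappa_0\ne0$. So if $\kappa_0$ is irrational, every point of the lines $\Im\sigma=-(n+\frac12)\nu(\kappa_0)$ is an accumulation point of frequencies.

From now on assume (\ref{pos}). Then all QNMs satisfy
\begin{equation}\label{apriori}
|\lambda|+|k|+|\omega|\le C(1+|\sigma|).
\end{equation}
Indeed, otherwise Lemma \ref{L-limit} would give a point of $\cT$ with $\lambda=\Omega k$.

\subsection{The Weyl law.}
Choose $\varepsilon$ so small that, for $0\le\tau\le\varepsilon$, the function $G_0-\Omega\kappa$ has positive real part and its argument has negative $\tau$-derivative. For small $t$, the sector $-t\le\arg\sigma\le0$ lies in (\ref{cone}), and it contains only finitely many of the mirror images. Up to finitely many modes, we therefore count the labels of Theorem \ref{Th1}. For each sign the points $(L,k,m)=(l+\frac12,k,n+\frac12)$ lie on a lattice of density one, and
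\[
\sigma=\sigma_0(L,k,m)+\cO(1),\qquad\sigma_0=L\,G_0(k/L,m/L)-\Omega k .
\]
The set $\{|k|\le L,\ 0\le m\le\varepsilon L,\ |\sigma_0|\le R,\ \arg\sigma_0\ge-t\}$ is the dilate by $R$ of a fixed bounded set with piecewise smooth boundary. The gradients of $|\sigma_0|$ and of $\Im(e^{it}\sigma_0)$ are bounded away from zero on the corresponding faces. So the error $\cO(1)$ only affects lattice points within bounded distance of the boundary, and there are $\cO(R^2)$ of these. The volume element is $L^2\,dL\,d\kappa\,d\tau$. Integrating in $L$ and adding the two signs gives the formula for $\cN_\Omega(R,t)$. The lower bound for $\cN_\Omega(R)$ follows.

\subsection{The upper bound in discs.}
Let $R$ be a large integer and $|k|\le R$. By (\ref{apriori}) it suffices to show that there are $\cO(R^2)$ QNMs with this $k$ and $|\lambda|,|\omega|\le R$, uniformly in $k$.

\emph{Step 1: a finite part of the angular spectrum.} Let $|\lambda|\le2R$ and $h=1/(C_1R)$, with $C_1$ large. Apply Proposition \ref{P-ang} at $p_0=(0,0,1)$. In a fixed disc around $\tw=1$, the function $\cS_\vt$ is $C^1$-close to $L(0,0,1)\,\tw$, and $\cS_\vt\in h\Z$ at every eigenvalue. Choose $b\in\Z+\frac12$ with $|hb-L(0,0,1)|\le h$. The curve $\Re\cS_\vt=hb$ depends continuously on $\lambda$ and contains no eigenvalue. It crosses the strip $|\Im\omega|\le2|a|R$, which contains the spectrum. By (\ref{sym}) there is a similar curve near $\tw=-1$.

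The eigenvalues $\omega_1(\lambda),\dots,\omega_d(\lambda)$ between the two curves therefore have a Riesz projector which is holomorphic on $|\lambda|\le2R$. They are $\cO(R)$ in size and include all eigenvalues with $|\omega|\le R$. Counting at $\lambda=0$ gives $d=\cO(R)$.

\emph{Step 2: bounds for the radial Wronskian.} Let $\lambda,k,\omega=\cO(R)$. Choose an integer $N=\cO(R)$ with $N\ge|\delta_\pm|+R$, and put
\[
\pi_n^\pm=\prod_{m=0}^{\min(n,N)}\frac{m+\delta_\pm}R,\qquad\widetilde W=\pi_N^+\pi_N^-\,\Gamma(\delta_+)\Gamma(\delta_-)\,W_r .
\]
Then $\widetilde W$ is a non-vanishing holomorphic multiple of $W_r$. We claim that $|\widetilde W|\le e^{CR}$.

Let $(a_n,b_n)$ be the Taylor coefficients of $(v_1,v_2)$ for the outgoing solution at $r_+$ with $a_0=1$. We may assume $-\delta_\pm\notin\N_0$, since the bound extends by continuity. Equation (\ref{rad-r}) gives
\[
n|a_n|\le CR\,\Sigma_n,\qquad|n+\delta_+|\,|b_n|\le CR\,(|a_n|+\Sigma_n),\qquad\Sigma_n=\sum_{i=1}^nC^i(|a_{n-i}|+|b_{n-i}|).
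\]
Each factor in $\pi_n^+$ is bounded, and $|n+\delta_+|\ge R$ for $n>N$. Hence $c_n=|\pi_n^+|(|a_n|+|b_n|)$ satisfies
\[
c_0\le C,\qquad c_n\le C\Big(1+\frac Rn\Big)\sum_{i=1}^nC^ic_{n-i}.
\]
By induction $c_n\le C_2^{n+1}\binom{n+R}n\le C_2^{n+1}2^{n+R}$. Since $|\pi_N^+|\le C^N|\pi_n^+|$, the solution multiplied by $\pi_N^+$ is $\cO(e^{CR})$ at a fixed point near $r_+$. The same holds at $r_-$ with the components interchanged. Gronwall's inequality between these two points proves the claim.

For real $\lambda$ and $\omega$ we have $\Re\delta_\pm=\frac12$. So $|\pi_N^\pm|\ge N!/(2R^{N+1})\ge e^{-CR}$, and Lemma \ref{L-flux} gives $|\widetilde W|\ge e^{-CR}$.

\emph{Step 3: Jensen's formula.} The function
\[
\cW(\lambda)=\prod_{i=1}^d\widetilde W(\lambda,\omega_i(\lambda))
\]
is holomorphic on $|\lambda|\le2R$ and bounded by $e^{CR^2}$. The $\omega_i(0)$ are real, so $|\cW(0)|\ge e^{-CR^2}$. By Jensen's formula, $\cW$ has $\cO(R^2)$ zeros in $|\lambda|\le R$. These include the frequencies of all the QNMs in question, with their multiplicities. Summing over $|k|\le R$ completes the proof of Theorem \ref{Th2}. \qed

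\end{document}
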